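# The Pointwise Rate of Multivariate Total Variation Denoising in Quantile Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fitted values of total variation denoising (TVD) have exact minmax descriptions on every graph. In one dimension these descriptions give near-optimal pointwise error bounds. In higher dimensions they involve exponentially many sets, and the pointwise error at a smooth signal has remained unknown.

We determine this error for quantile and least squares TVD on the neighborhood graph of a uniform random design, in every dimension $d\ge2$. Where the signal is twice continuously differentiable with nonzero gradient, the bias is an explicit multiple of the mean curvature of its level sets. We bound the remaining error simultaneously over locations and minimizers, and we prove a lower bound valid for every penalty level. The best attainable local rate is $n^{-\min\{2/(d+5),\,1/d\}+o(1)}$. This is faster than the Lipschitz minimax rate in every dimension $d\ge2$. The quantile results need no moments of the noise.

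The proof uses submodularity, the property that prevents quantile crossing. We show that it makes the expected cost of bending a minimum cut convex, and we identify this cost asymptotically with the Dirichlet energy.

## 1 Introduction

### 1.1 Pointwise Error of Multivariate Quantile Total Variation Denoising

Total variation denoising was introduced for images by Rudin, Osher and Fatemi (1992), but its pointwise theory is mostly one-dimensional. Chatterjee (2026) found a minmax formula for the univariate least squares fit. Ghoshal and Chatterjee (2026) found the corresponding formula for quantile loss. They also traced the non-crossing of the fitted quantiles to submodularity, and obtained the pointwise rate $(\log n/n)^{1/3}$ for locally Lipschitz signals under heavy-tailed noise. Chatterjee and Ghoshal (2026) then extended the formulas to all finite graphs, with pointwise analysis beyond one dimension as the anticipated application.

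This article carries out such an analysis in every dimension. Let $(X_i,Y_i)$, $i\le n$, be i.i.d., with $X_i$ uniform on $[0,1]^d$ and $Y_i=f(X_i)+\epsilon_i$. Write $i\sim j$ if $|X_i-X_j|\le r$. The TVD estimator on this graph is any element of

$$
\mathcal S=\operatorname*{arg\,min}_{\theta\in\mathbb R^n}\Big\{\sum_{i}\rho(Y_i-\theta_i)+\lambda\sum_{i\sim j}|\theta_i-\theta_j|\Big\},
$$

where each edge is counted once. The loss is either $\rho(u)=\max\{\tau u,(\tau-1)u\}$ with $\tau\in(0,1)$, or $\rho(u)=u^2/2$. Our assumptions concern only an open set $O\subset(0,1)^d$.

**Assumption 1.** On $O$, the function $f$ is $C^2$ and $\nabla f\ne0$.

**Assumption 2.** For quantile loss, $\mathbb P(\epsilon\le u\mid X=x)=\tau+m(x)u+o(u)$ as $u\to0$, uniformly in $x\in O$, where $m$ is continuous and positive. For squared loss, $\epsilon$ is independent of $X$, centered and nondegenerate, with all moments finite. In that case we put $m\equiv1$.

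**Definition 1.1.** With $c_d=\frac12\int_{|h|\le1}|h_1|\,dh$, let

$$
\kappa=c_d\lambda nr^{d+1},\qquad \mathcal H=\operatorname{div}\frac{\nabla f}{|\nabla f|},\qquad
S_1(\kappa)=\big(n\kappa^{(d-1)/2}\big)^{-1/3},\qquad S_2=\Big(\frac{\kappa^{(5-d)/2}}{nr}\Big)^{1/4}.
$$

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$.

**Theorem 1.2.** *Let $d\ge2$, let Assumptions 1 and 2 hold, and fix a closed ball $K\subset O$ and $\eta\in(0,1)$. Let $r$ and $\lambda$ be deterministic sequences with $r\to0$ and $nr^d/\log n\to\infty$. Write $\operatorname{err}(\hat\theta)=\max_{X_i\in K}|\hat\theta_i-f(X_i)|$.*

*(1) (Pointwise Expansion) Suppose $rn^\eta\le\kappa\le n^{-\eta}$. For each $\delta>0$, w.o.p., all $\hat\theta\in\mathcal S$ and all $X_i\in K$ satisfy*

$$
\Big|\hat\theta_i-f(X_i)-\kappa\frac{\mathcal H(X_i)}{m(X_i)}\Big|\le\delta\kappa+n^\eta\big(S_1(\kappa)+S_2\big).
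$$

*(2) (Lower Bound) Suppose $\mathcal H\not\equiv0$ on $K$. Let $\lambda\ge0$ be arbitrary, and put $\bar\kappa=\max(\kappa,r)$. With probability tending to one, all $\hat\theta\in\mathcal S$ satisfy*

$$
\operatorname{err}(\hat\theta)\ge n^{-\eta}\big(\min(\bar\kappa,1)+S_1(\bar\kappa)\big).
$$

*(3) (Optimal Rate) Put*

$$
\gamma_d=\min\Big\{\frac2{d+5},\frac1d\Big\}.
$$

*There is a choice of $(r,\lambda)$, depending only on $n,d,\eta$, for which $\sup_{\mathcal S}\operatorname{err}\le n^{-\gamma_d+\eta}$ w.o.p. If $\mathcal H\not\equiv0$ on $K$, every choice gives $\inf_{\mathcal S}\operatorname{err}\ge n^{-\gamma_d-\eta}$ with probability tending to one.*

Part (1) separates three sources of error. The bias is proportional to the mean curvature $\mathcal H$ of the level set through the point. The term $S_1$ comes from the noise in the responses, and $S_2$ comes from the randomness of the graph. Whenever $S_2\le\kappa+S_1$, parts (1) and (2) match up to a factor $n^{o(1)}$.

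The exponents compare as follows with the minimax exponents of Stone (1982).

| $d$ | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|
| Lipschitz minimax | $1/4$ | $1/5$ | $1/6$ | $1/(d+2)$ |
| TVD, $\gamma_d$ | $2/7$ | $1/4$ | $2/9$ | $1/d$ |
| $C^2$ minimax | $1/3$ | $2/7$ | $1/4$ | $2/(d+4)$ |

At $d=1$ the formula for $\gamma_d$ returns the familiar $1/3$. From $d=2$ on, TVD benefits from a second derivative even though it penalizes only first differences. It does not, however, attain the $C^2$ minimax rate.

**Remark 1.** The tuning in part (3) uses polynomially growing degrees. For degrees $nr^d=n^{o(1)}$ and $d\le4$, take $\kappa=n^{-2(d+3)/(d(d+11))}$ in part (1). This gives the exponents $7/26$, $5/21$ and $13/60$ for $d=2,3,4$, each still above $1/(d+2)$. For $d\ge5$ such sparse graphs attain $\gamma_d$.

### 1.2 Submodularity and the Bending of Level Sets

The level sets of $\hat\theta$ are minimum cuts in a random field. Heuristically, displacing a level set by a height $a$ over a width $L$ costs $\kappa a^2L^{d-3}$ in penalty and $a^2L^{d-1}$ in fit. It gains $(aL^{d-1}/n)^{1/2}$ from the noise. The three terms balance at $L=\sqrt\kappa$ and $a=S_1$.

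This is the classical calculation for interfaces of the random field Ising model (Grinstein and Ma, 1982). Dembin, Elboim, Hadas and Peled (2024) and Dembin, Elboim and Peled (2025) prove results of this kind for surfaces whose energy is exactly quadratic. Cheng, Otto and Palmieri (2026) study a related planar problem with the true perimeter.

A graph cut has no quadratic structure. Microscopic rearrangements of the cut can also gain far more than any of the three terms above, so uniform deviation bounds are too coarse. We therefore keep these gains inside an expectation. We consider the expected minimum over all cuts confined to a slab around a prescribed surface, and we use submodularity to compute how this expectation depends on the surface.

Several ingredients are borrowed. The reduction to level sets is standard (Chan and Esedoḡlu, 2005; Chambolle and Darbon, 2009). That submodularity and invariance under constants imply convexity is the principle of L-convexity (Murota, 2003). Our compactness argument follows the scaling method of Simon (1997) and De Giorgi's harmonic approximation of flat minimal surfaces (see Giusti, 1984).

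### 1.3 Earlier Risk Bounds

Most multivariate results are global. Hütter and Rigollet (2016) treat grids. Madrid Padilla, Sharpnack, Chen and Witten (2020) treat nearest neighbor and neighborhood graphs, and Ye and Madrid Padilla (2021) treat the quantile version. For signals of bounded variation, these works give errors of order $n^{-1/(2d)}$ on the root mean square scale, up to logarithms.

García Trillos and Slepčev (2016) prove that graph total variation converges to its continuum counterpart. García Trillos, Murray and Thorpe (2022) give convergence rates for Cheeger cuts.

The closest pointwise result is that of Zhang (2026), which concerns Gaussian noise and signals that are constant on rectangles of the planar grid. We know of no earlier result giving the exact exponent or the pointwise bias of multivariate graph TVD at smooth signals, for either loss.

### 1.4 Outline of the Paper

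Section 2 proves Theorem 1.2 from a proposition on the expected cost of bending a cut. Section 3 derives that proposition from submodularity. Section 4 summarizes. Appendix A contains the remaining lemmas.

## 2 Proof of Theorem 1.2

### 2.1 Proof Outline

1. Each level set of $\hat\theta$ is a minimum cut. A density estimate gives the preliminary error bound $O(\sqrt\kappa)$.
2. The minimum over a slab concentrates around its mean, which is asymptotically a Dirichlet energy. Hence any flat rescaled limit of level sets solves a linear elliptic equation.
3. Such limits exist. Otherwise, rescaling where a Hölder quotient is largest would contradict Liouville's theorem.
4. Solving the equation at the scale $\sqrt\kappa$ gives part (1). Three comparison arguments give part (2).

### 2.2 Level Sets as Minimum Cuts

Put $D=d-1$, and shrink $O$ to a ball slightly larger than $K$. Constants $c,C$ do not depend on $n$. We write $X\prec Y$ if $|X|\le n^\varepsilon Y$ w.o.p. for every $\varepsilon>0$.

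We take the sample size to be Poisson with mean $n$. It equals $n$ with probability at least $cn^{-1/2}$, so statements holding w.o.p. transfer to the original sample. We will use countably many events that hold w.o.p. The intersection of a slowly growing number of them still holds w.o.p. It therefore suffices to argue deterministically along a sequence of samples that eventually lies in each event, passing to subsequences when needed. Levels, centers, directions and lengths are rounded to grids of mesh $n^{-2}$. This permits union bounds and affects none of the limits.

Let $s(u)=\tau-\mathbf 1\{u\le0\}$ for quantile loss, and $s(u)=u$ for squared loss. The marks $\xi_i=s(\epsilon_i)$ of the vertices in $O$ are i.i.d., centered and independent of the design. For $t$ in a bounded interval, define

$$
\mu=\frac1n\sum_i\xi_i\delta_{X_i},\qquad \nu=\nu_t=\frac1n\sum_is(Y_i-t)\delta_{X_i},\qquad F_t(x)=\mathbb E[s(Y-t)\mid X=x].
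$$

Since $s$ is monotone, $\mathbb E(\nu-\mu)$ has density $F_t$ on $O$, and $\mathbb E|\nu-\mu|$ has density $|F_t|$. Moreover $F_t=(m+o(1))(f-t)$ as $f-t\to0$.

For a vertex set $V$, let $\operatorname{cut}(V)$ be the number of edges leaving it, and put

$$
|V|_n=\#V/n,\qquad P(V)=\frac{\operatorname{cut}(V)}{c_dn^2r^{d+1}}.
$$

Fix $\hat\theta\in\mathcal S$. Let $U_t=\{X_i:\hat\theta_i>t\}$, and let $\Gamma_t$ be the set of endpoints of the edges leaving $U_t$.

**Lemma 2.1.** *There are antisymmetric $z_{ij}\in[-1,1]$, equal to $\operatorname{sign}(\hat\theta_i-\hat\theta_j)$ when $\hat\theta_i\ne\hat\theta_j$, such that $g_i=\lambda\sum_{j\sim i}z_{ij}$ lies in $\partial\rho(Y_i-\hat\theta_i)$. The set $U_t$ minimizes both $\kappa P(V)-n^{-1}\sum_Vg_i$ and $\kappa P(V)-\nu(V)$.*

*Proof.* The first statement is the subgradient condition for optimality. It gives $\sum_Vg_i\le\lambda\operatorname{cut}(V)=n\kappa P(V)$, with equality for $V=U_t$. Also, $g_i-s(Y_i-t)$ is nonpositive on $U_t$ and nonnegative elsewhere. ∎

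The next three lemmas are proved in Appendix A.

**Lemma 2.2.** *W.o.p., all $V\subset O$ satisfy $P(V)\ge c\min(|V|_n/r,\,|V|_n^{1-1/d})$. In particular, $|V|_n\le CR\,P(V)$ if $V$ lies in a ball of radius $R\ge r$. Suppose that, given the design, the variables $\zeta_i$ are independent and centered, with bounded moments of each order. Then $n^{-1}\sum_V\zeta_i\prec rP(V)$, uniformly in $V\subset O$.*

**Lemma 2.3.** *Let $U$ minimize $\kappa P-\nu$, where $\nu$ is any signed measure on the vertices. Let $x\notin U$ be a vertex, and let $R\ge Cr$ with $B(x,2R)\subset O$. Suppose $F\ge0$ and*

$$
\nu(V)\ge F|V|_n-\kappa P(V)/2\quad\text{for all }V\subset B(x,R).
$$

*Then $|B(x,R)\setminus U|_n\ge cR^d$ and $FR\le C\kappa$. The same holds with $(U,\nu)$ replaced by $(U^c,-\nu)$.*

**Lemma 2.4.** *Let $U$ minimize $\kappa P-\nu$, and rescale space by $x\mapsto\hat x=(x-x_n)/L$, where $L/r\to\infty$. Let $G$ be continuous on an open set $\mathcal O$ of the rescaled space. Suppose that, uniformly over $V$ in each compact subset of $\mathcal O$,*

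$$
\frac{\nu(V)}\kappa=\frac1{nL}\sum_{x\in V}G(\hat x)+o(1)P(V).
$$

*Then, along a subsequence, $U$ converges locally in measure to a set $E$ that locally minimizes $\operatorname{Per}(E)-\int_EG$ in $\mathcal O$. The endpoints of the cut edges converge to $\partial E$ locally in Hausdorff distance.*

### 2.3 Cuts Confined to a Slab

Write points as $(v,z)\in\mathbb R^D\times\mathbb R$. Let $T$ be a flat cubic torus of dimension $D$. On $T\times\mathbb R$ take a Poisson process of intensity $n$ with i.i.d. marks distributed as $\xi_i$. Define its graph, $P$ and $\mu$ as above.

Fix $b\ge r$, and call a function on $T$ *admissible* if it is 1-Lipschitz. A vertex set *follows* $\varphi$ if it agrees with $\{z>\varphi(v)\}$ outside the slab $\{|z-\varphi(v)|\le b\}$. For admissible $\varphi$, define

$$
Z(\varphi)=\min_{V\text{ follows }\varphi}\Big\{\kappa P(V)-\int(\mathbf 1_V-\mathbf 1_{z>0})\,d\mu\Big\},\qquad
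\mathcal C(\varphi)=\mathbb EZ(\varphi)-\mathbb EZ(0).
$$

**Proposition 2.5.** *Suppose $\kappa\ge rn^\eta$, $b/a\to0$, $a/L\to0$ and $L\le1$. For a function $\varphi$ on a fixed torus $T$, let*

$$
\mathcal F_n(\varphi)=\frac{\mathcal C\big(a\varphi(\cdot/L)\big)}{\kappa a^2L^{D-2}},
$$

*computed on $LT$. Its value is $+\infty$ if $a\varphi(\cdot/L)$ is not admissible.*

*(a) For smooth $\psi$, there are $\psi_n\to\psi$ uniformly with $\limsup\mathcal F_n(\psi_n)\le\frac12\int|\nabla\psi|^2$.*

*(b) If $\varphi_n\to\varphi$ uniformly, then $\liminf\mathcal F_n(\varphi_n)\ge\frac12\int|\nabla\varphi|^2$. The right side is infinite unless $\varphi\in H^1$.*

This is proved in Section 3. The following concentration bound is proved in Appendix A.

**Lemma 2.6.** *Let $r\le b\le a\le L\le1$, and let $\varphi$ be admissible on $LT$ with $|\varphi|\le Ca$. Then $Z(\varphi)-\mathbb EZ(\varphi)\prec(1+\kappa/r)\sqrt{aL^D/n}$. If $\kappa\ge rn^\eta$, then also*

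$$
Z(\varphi)-\mathbb EZ(\varphi)\prec\sqrt{aL^D/n}+\kappa\sqrt{L^D/(nr)}.\tag{2.1}
$$

We now connect $Z$ to the estimator. Write $\psi\vee_\Omega\varphi$ for the function equal to $\max(\psi,\varphi)$ on $\Omega$ and to $\psi$ elsewhere, and define $\wedge_\Omega$ likewise. Choose orthonormal coordinates $(v,z)$ in $O$, and build the process on the torus from the sample over a fundamental cube. Only a bounded range of heights will matter.

**Lemma 2.7.** *Let $\Omega$ be open, with its $r$-neighborhood inside the fundamental cube, and let $\varphi,\psi$ be admissible. Suppose $U_t$ follows $\varphi$ over that neighborhood. If $\psi\ge\varphi+4b$ on $\partial\Omega$, then*

$$
Z(\psi\vee_\Omega\varphi)+(\nu-\mu)\{v\in\Omega,\ \psi<z<\varphi\}\le Z(\psi)+|\nu-\mu|(\Sigma),\tag{2.2}
$$

*where $\Sigma$ is the union of the two slabs over $\Omega$. If instead $\psi\le\varphi-4b$ on $\partial\Omega$, the same holds with $\wedge_\Omega$ and with the second term replaced by $-(\nu-\mu)\{v\in\Omega,\ \varphi<z<\psi\}$.*

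*Proof.* Let $V$ attain $Z(\psi)$, and write $U=U_t$. Over the $r$-neighborhood of $\partial\Omega$ we have $\psi\ge\varphi+2b$, so $V\subset U$ there. Let $R$ be the part of $V\setminus U$ over $\Omega$. Over the $r$-neighborhood of $\Omega$, the sets $U\cup R$ and $V\setminus R$ equal $U\cup V$ and $U\cap V$. Submodularity, applied edge by edge, gives

$$
P(U\cup R)+P(V\setminus R)\le P(U)+P(V).
$$

Lemma 2.1 gives $\kappa P(U\cup R)-\kappa P(U)\ge\nu(R)$. Since $V\setminus R$ follows $\psi\vee_\Omega\varphi$, we obtain $Z(\psi\vee_\Omega\varphi)\le Z(\psi)-(\nu-\mu)(R)$. Outside $\Sigma$, the set $R$ consists of the vertices in the region appearing in (2.2). The second statement is symmetric. ∎

### 2.4 Proof of Part (1)

Put $\ell=\sqrt\kappa$, $S_1=S_1(\kappa)$ and $B=\kappa+n^{\eta/2}(S_1+S_2)$.

**Step 1: A preliminary bound.** Let $x\notin U_t$ be a vertex near $K$ with $f(x)>t$. Put $R=c\min(f(x)-t,1)$, so that $F_t\ge cR$ on $B(x,R)$. By Lemma 2.2 and $\kappa\ge rn^\eta$, the conditionally centered part of $\nu(V)$ is $o(\kappa)P(V)$. Lemma 2.3 now gives $R\le C\ell$.

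The case $x\in U_t$, $f(x)<t$ is symmetric. Thus, near $K$,

$$
|\hat\theta_i-f(X_i)|\le C\ell,\qquad |f-t|\le C\ell\ \text{ on }\Gamma_t.\tag{2.3}
$$

This proves part (1) if $B>\ell$. Assume from now on that $B\le\ell$.

**Step 2: The equation satisfied by flat limits.** A *frame* consists of a level $t$, orthonormal coordinates $(v,z)$ centered near $K$, and lengths $a,L$ with

$$
n^{\eta/4}\max(r,S_1,S_2)\le a\le L\le\ell.\tag{2.4}
$$

Its rescaled coordinates are $(y,\zeta)=(v/L,z/a)$, and its rescaled force is $G_n=L^2F_t/(\kappa a)$.

The squared ratios of $\kappa a^2L^{D-2}$ to the two terms in (2.1) are

$$
n\kappa^2a^3L^{D-4}\qquad\text{and}\qquad nra^4L^{D-4}.
$$

At $L=\ell$ they equal $(a/S_1)^3$ and $(a/S_2)^4$. At $L=a$ they equal $n\kappa^2a^{d-2}$ and $nra^D$. All four values are at least $n^{\eta/4}$, and both ratios are monotone in $L$. Hence, in every frame, the fluctuation (2.1) is $o(\kappa a^2L^{D-2})$. By Rosenthal's inequality, the same holds for the fluctuations of $\nu-\mu$ and $|\nu-\mu|$ on deterministic regions of volume $O(aL^D)$.

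**Lemma 2.8.** *Take a sequence of frames with $a/L\to0$ and $G_n\to G$ locally uniformly, where $G$ is continuous. Let $u$ be continuous. Suppose that $U_t$ eventually agrees with $\{\zeta>u(y)\}$ on every compact set disjoint from the graph of $u$. Let $\Omega$ be a ball and let $\psi$ be smooth, with*

$$
\psi>u\ \text{ on }\partial\Omega,\qquad \Delta\psi(y)<G(y,\zeta)\ \text{ for }y\in\overline\Omega,\ \zeta\ge\psi(y).
$$

*Then $u\le\psi$ on $\Omega$. The statement with all inequalities reversed also holds.*

*Proof.* The hypotheses are strict, and only bounded values of $\zeta$ matter. So it suffices to treat a countable dense family of pairs $(\Omega,\psi)$. Modify $\psi$ away from $\overline\Omega$ so that it is defined on a large torus $T$.

Fix small rationals $\delta,\beta>0$, and put $b=\beta a$. From a countable dense family choose a smooth $\varphi$ within $\beta/2$ of $u$ near $\overline\Omega$. For each frame, choose a deterministic $\psi'$ that minimizes $\mathcal F_n$, up to $1/n$, among functions within $\delta$ of $\psi$.

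For each of these countably many choices, the terms of (2.2) are w.o.p. within $o(\kappa a^2L^{D-2})$ of their means, simultaneously over all frames. Lemma 2.7 therefore gives

$$
\mathcal F_n(\psi'\vee_\Omega\varphi)+\int_\Omega\int_{\psi'}^{\psi'\vee\varphi}G_n\le\mathcal F_n(\psi')+O(\beta)+o(1).
$$

Let $n\to\infty$, then $\beta\to0$, then $\delta\to0$, and apply Proposition 2.5 along diagonal sequences. With $w=(u-\psi)_+\mathbf 1_\Omega$, we obtain $w\in H^1$ and

$$
\tfrac12\int|\nabla(\psi+w)|^2+\int_\Omega\int_\psi^{\psi+w}G\le\tfrac12\int|\nabla\psi|^2.
$$

Expanding the square and integrating by parts gives $\int_\Omega\int_\psi^{\psi+w}(G-\Delta\psi)\le0$. Thus $w=0$. The reversed statement uses the second half of Lemma 2.7. ∎

In particular, if $G=0$, comparison with harmonic polynomials plus small quadratics shows that $u$ is harmonic.

**Step 3: Equicontinuity.** Put $h=(\log n)^{-2}$, so that $h/\ell\to\infty$. Suppose that $x\in\Gamma_t$ is near $K$, that $B\le A\le C\ell$, and that

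$$
|f-t|\le2A\quad\text{on }\Gamma:=\Gamma_t\cap B(x,h).\tag{2.5}
$$

Center the coordinates at $x$, with the $z$-axis along $\nabla f(x)$. Then

$$
|z|\le C(A+|v|^2)\quad\text{on }\Gamma.\tag{2.6}
$$

Over $\{|v|=O(\ell)\}$, the bound (2.3) shows that vertices high above $\Gamma$ lie in $U_t$, and that those far below do not. Vertical tubes of radius $r$ contain paths of the graph. So each such tube meets $\Gamma$, and the labels persist from above and from below until $\Gamma$ is reached.

Fix $R\ge1$, and put $\alpha=\eta/10$ and $\omega(v)=(1-|v|/(R\ell))_+$. We claim that

$$
\max_{(v,z)\ne(v',z')\in\Gamma}\ \min\{\omega(v),\omega(v')\}\,\frac{|z-z'|/A}{\big(|(v,z)-(v',z')|/\ell\big)^\alpha}=O(1).\tag{2.7}
$$

Suppose instead that the maximum tends to infinity. For a maximizing pair, let $L$ be its distance, $a$ its height difference and $\omega_n$ its weight. By (2.6), $a=O(A)$. Hence $L/\ell\to0$ and $\omega_n\ell/L\to\infty$.

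We also have $L\ge a\ge A(L/\ell)^\alpha$. Since $A\ge1/n$, this gives $L\ge n^{-2}$, and then $a\ge Bn^{-2\alpha}$. Thus (2.4) holds. Center a frame at one point of the pair. On compact sets,

$$
|G_n|=O\big(AL^2/(\kappa a)\big)=O\big((L/\ell)^{2-\alpha}\big)\to0.
$$

Within horizontal distance $O(L)$ of the new center, the weight is at least $(1-o(1))\omega_n$. By maximality, all pairs of points of $\Gamma$ there satisfy

$$
|z-z'|\le(1+o(1))\,a\,\big(|(v,z)-(v',z')|/L\big)^\alpha.\tag{2.8}
$$

In particular, their heights are $O(a)$. There are two cases.

*Case A: $a/L\to0$.* By (2.8), the rescaled $\Gamma$ converges along a subsequence to the graph of a function $u$ on $\mathbb R^D$ with $|u(y)-u(y')|\le|y-y'|^\alpha$. By Lemma 2.8, $u$ is harmonic. Its growth is sublinear, so it is constant. But the maximizing pair gives two values of $u$ that differ by one.

*Case B: $a/L\to p>0$.* Rescale all coordinates by $L$. By Lemmas 2.2 and 2.4, $U_t$ converges to a set $E$ that locally minimizes perimeter in $\mathbb R^d$. By (2.8), the height of $\partial E$ grows sublinearly, so the blow-down of $E$ is the upper half-space. A perimeter minimizer whose blow-down is a half-space is itself a half-space, by the monotonicity formula (Giusti, 1984, Chapter 17). Hence $\partial E$ is horizontal. But it contains two points whose heights differ by $p$.

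Both cases are impossible, which proves (2.7).

**Step 4: Solving the limiting equation.** We show that, under (2.5),

$$
f(x)-t=-\kappa\,\mathcal H(x)/m(x)+o(A).\tag{2.9}
$$

Pass to a subsequence on which the relevant bounded quantities converge, and let $M=\lim m(x)|\nabla f(x)|>0$.

Suppose first that $A/\ell\to0$, and use the frame $a=A$, $L=\ell$ centered at $x$. By (2.6) and (2.7), $\Gamma$ converges to the graph of a continuous function $u$ with $u(0)=0$ and at most quadratic growth. Taylor's formula gives $G_n\to M(\zeta-q(y))$, where $q$ is a polynomial of degree at most two with

$$
q(0)=-\lim\frac{f(x)-t}{A|\nabla f(x)|},\qquad \Delta q=-\lim\frac{\kappa\mathcal H(x)}A.
$$

Apply Lemma 2.8 on large balls to the functions

$$
q+\frac{\Delta q}M\pm\delta\sum_{j=1}^D\cosh\big(\sqrt{M/2}\,y_j\big),
$$

and let $\delta\to0$. This gives $u=q+\Delta q/M$. Evaluating at $0$ proves (2.9).

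Suppose next that $A\asymp\ell$, and rescale all coordinates by $\ell$. Lemma 2.4 gives a local minimizer $E$ with force $G=M(\zeta-q_0)$, where $q_0=-\lim(f(x)-t)/(\ell|\nabla f(x)|)$. Its boundary contains $0$ and lies in a horizontal slab.

Let $\psi=q_0+\delta+\delta^2\sqrt{1+|y|^2}$ and $N=\{\zeta>\psi\}\setminus E$, which is a bounded set. The unit normal field of the graphs $\psi+\text{const}$ has divergence $O(\delta^2)$. Minimality, submodularity of perimeter and the divergence theorem give, on a large ball,

$$
M\delta|N|\le\operatorname{Per}(E\cup N)-\operatorname{Per}(E)\le C\delta^2|N|.
$$

So $|N|=0$ for small $\delta$. Together with the symmetric argument, this gives $E=\{\zeta>q_0\}$. Thus $q_0=0$, which is (2.9) because $\kappa=o(A)$.

**Step 5: Conclusion.** Let $K_j$ be the $jh$-neighborhood of $K$, and put

$$
A_j=B+\max_t\ \max_{x\in\Gamma_t\cap K_j}|f(x)-t|.
$$

By (2.3), $A_j\in[1/n,C\ell]$. Hence some $1\le j\le2\log_2n$ satisfies $A_{j+1}\le2A_j$. Then (2.5) holds with $A=A_j$ at every $x\in\Gamma_t\cap K_j$, and (2.9) holds uniformly over these points. It follows that $A_j\le B+C\kappa+o(A_j)$. The error in (2.9) is therefore $o(B)$.

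Finally, let $X_i\in K$ and $t=f(X_i)+\kappa\mathcal H(X_i)/m(X_i)-\delta B$. Suppose $X_i\notin U_t$. Follow a path of the graph from $X_i$, staying within distance $r$ of the ray in direction $\nabla f(X_i)$. By (2.3), it meets $\Gamma_t$ within distance $C\ell$, at a point $x$ with $f(x)\ge f(X_i)-Cr$. Since $r=o(B)$ and $\mathcal H/m$ is continuous, this contradicts (2.9). Thus $\hat\theta_i>t$. The upper bound on $\hat\theta_i$ is symmetric. ∎

### 2.5 Proof of Part (2)

As $\eta$ is arbitrary, we may take it small and lose factors $n^{C\eta}$. In each step we suppose that $\operatorname{err}(\hat\theta)\le\delta$ and reach a contradiction.

**Step 1: $\kappa\ge rn^\eta$ and $\delta=n^{-\eta}\min(\kappa,1)$.** On $K$ we have

$$
|g_i-\xi_i|\le s(\epsilon_i+2\delta)-s(\epsilon_i-2\delta),\tag{2.10}
$$

and the right side has conditional mean $O(\delta)$. Lemma 2.2 gives $n^{-1}\sum_Vg_i=o(\kappa)P(V)$ for all $V\subset K$.

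Choose an interior point $x$ of $K$ with $\mathcal H(x)\ne0$, and let $t=f(x)$. The sets $U_t$ converge to $\{f>t\}$ in $K$. By Lemmas 2.1 and 2.4, with $L=1$ and $G=0$, this limit locally minimizes perimeter. Its mean curvature then vanishes, a contradiction.

**Step 2: $\kappa\le rn^\eta$ and $\delta=rn^{-2\eta}$.** Here we use the original sample. Let $I$ index the vertices in a smaller ball concentric with $K$. For $i\in I$, put

$$
T_i=\lambda\sum_{j\sim i}\operatorname{sign}\big(f(X_i)-f(X_j)\big),\qquad N_i=\#\{j\sim i:|f(X_i)-f(X_j)|\le2\delta\}.
$$

Lemma 2.1 gives $|g_i-T_i|\le2\lambda N_i$. Moreover $\lambda\mathbb EN_i\le C\lambda nr^D\delta\le Cn^{-\eta}$. By (2.10) and Markov's inequality, $n^{-1}\sum_I|\xi_i-T_i|$ is bounded by a quantity that tends to zero in probability.

However, the $T_i$ depend only on the design, and the $\xi_i$ are i.i.d. and nondegenerate. By Hoeffding's inequality, $n^{-1}\sum_I\min(|\xi_i-T_i|,1)\ge c$ with probability tending to one. This is a contradiction.

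Steps 1 and 2 give $\operatorname{err}\ge n^{-3\eta}\min(\bar\kappa,1)$. It remains to treat the case $\bar S:=S_1(\bar\kappa)>n^{2\eta}\bar\kappa$. In that case $n^{-1/d}\le\bar\kappa<n^{-2/(d+5)}$, so $d\le4$.

**Step 3: The noise term.** Put

$$
L=n^{-\eta}\sqrt{\bar\kappa},\qquad b=n^{-3\eta/2}\bar S,\qquad \delta=n^{-2\eta}\bar S,\qquad \Delta=\sqrt{bL^D/n}.
$$

Then $r\le b\le n^{-\eta/2}L$ and $\delta+L^2=o(b)$. Also $\bar\kappa b^2L^{D-2}\le n^{-3\eta/4}\Delta$.

Take coordinates at an interior point $x$ of $K$, with the $z$-axis along $\nabla f(x)$, and let $t=f(x)$. Then $U_t$ follows the zero function over the cube of side $4L$. On the corresponding torus, let

$$
\psi=40b\,(1-|v|_\infty/L)_+-4b,\qquad W=Z(\psi\wedge0)-Z(\psi).
$$

By Lemma 2.7, $W$ is at most the mass of $|\nu-\mu|$ in a box of height $O(b)$ and width $O(L)$. This mass is $\prec b^2L^D+\sqrt b\,\Delta+1/n$. Our supposition therefore forces $W\le o(\Delta)$.

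We now show that $W\ge\Delta$ at some $x$. Lemma 3.1, Lemma 3.3 and (3.1) below give $\mathbb EW\ge-\mathcal C(\psi)\ge-C\kappa b^2L^{D-2}=-o(\Delta)$.

The region $N=\{3b<z<\psi-3b\}$ has volume of order $bL^D$. Its vertices and their neighbors are forced into $V$ in the problem $Z(\psi\wedge0)$, and out of $V$ in the problem $Z(\psi)$. Hence $W=-\mu(N)+W'$, with $W'$ independent of $\mu(N)$. The central limit theorem gives $\mathbb P(-\mu(N)\ge3\Delta)\ge c$.

By Lemma 2.6, $W'-\mathbb EW'\prec(1+\kappa/r)\Delta$, and its moments are polynomially bounded. The positive and negative parts of $W'-\mathbb EW'$ have equal means. It follows that $\mathbb P(W'\ge\mathbb EW'-\Delta)\ge n^{-o(1)}/(1+\kappa/r)$. Consequently

$$
\mathbb P(W\ge\Delta)\ge n^{-\frac{5-d}{d(d+5)}-o(1)}.
$$

The ball $K$ contains $cL^{-d}\ge cn^{d/(d+5)}$ disjoint boxes of this kind, and their variables $W$ are independent. Since $d>(5-d)/d$, w.o.p. one of them has $W\ge\Delta$. ∎

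### 2.6 Proof of Part (3)

Take $r=n^{-\gamma_d+\eta/4}$ and $\kappa=n^{-\gamma_d+\eta/2}$, where we may assume $\eta$ is small. Since $\kappa\ge n^{-2/(d+5)}$, we have $S_1\le n^{-2/(d+5)}\le n^{-\gamma_d}$. The identity $S_2^4=S_1^3\kappa^2/r$ gives $S_2\le n^{-\gamma_d+\eta/4}$. Part (1), applied with $\eta/4$, proves the upper bound.

For the lower bound, we always have $\bar\kappa\ge n^{-1/d}$ and $\max(\bar\kappa,S_1(\bar\kappa))\ge n^{-2/(d+5)}$. Now apply part (2). ∎

## 3 Expected Minimum Cuts with a Submodular Penalty

This section proves Proposition 2.5. Until the final proof, $n$, $\kappa\ge0$ and $b\ge r$ are fixed, and all functions are admissible. Put $g=4b$. We say that a set *embeds* in a torus if its $r$-neighborhood embeds with its pairs at distance at most $r$ unchanged.

**Lemma 3.1.** *(a) The cost $\mathcal C$ is continuous in the uniform norm. It is invariant under translations and under the addition of constants.*

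*(b) Let $\varphi_1,\varphi_2$ be defined on tori $T_1,T_2$. Let the open set $\Omega$ embed in both, or let $T_1=T_2$. If $\varphi_2\le\varphi_1-g$ on $\partial\Omega$, then*

$$
\mathcal C(\varphi_1\vee_\Omega\varphi_2)+\mathcal C(\varphi_2\wedge_\Omega\varphi_1)\le\mathcal C(\varphi_1)+\mathcal C(\varphi_2).
$$

*Taking $\Omega$ to be the whole torus shows that $\mathcal C$ is submodular.*

*(c) The cost $\mathcal C$ is convex and nonnegative. It does not increase under averaging over translations.*

*Proof.* (a) Moving a slab by $\delta$ requires relabeling only the vertices in two layers of thickness $\delta$. The expected cost of doing so is $O(\delta)$. The invariances hold because the process is stationary and the marks are centered.

(b) Couple the two processes so that they agree over the $r$-neighborhood of $\Omega$. Over $\Omega$, replace the two optimal sets by their intersection and their union, as in Lemma 2.7. The total cut does not increase, and the total noise term is unchanged.

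(c) For $t\in\mathbb R$, replace a pair $(\varphi,\psi)$ by

$$
\big((\varphi-t)\vee\psi,\ \varphi\wedge(\psi+t)\big).
$$

The sum of the two functions is unchanged. By (a) and (b), the total cost does not increase. The difference $w=\varphi-\psi$ becomes $|w-t|-t$, so choosing $t$ as the midrange of $w$ halves its oscillation.

Under iteration, both functions converge to $(\varphi+\psi)/2$ modulo constants. Continuity gives midpoint convexity, hence convexity and Jensen's inequality. The average of all translates of $\varphi$ is a constant, which has cost zero. ∎

In particular, $\varphi\vee\psi$ and $\varphi\wedge\psi$ each cost at most $\mathcal C(\varphi)+\mathcal C(\psi)$. Submodularity against constants shows that the *layers* $\min\{(\varphi-kH)_+,H\}$, $k\in\mathbb Z$, have total cost at most $\mathcal C(\varphi)$.

A *bump* is a nonnegative admissible function on $\mathbb R^D$ with compact support. Its *price* $\pi(\beta)$ is the infimum of its cost over all tori in which its support embeds. Two operations follow from Lemma 3.1(b).

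*Insertion.* If $\varphi\ge t$ on the support of $\beta$, then

$$
\mathcal C\big(\varphi\vee_{\{\beta>0\}}(\beta+t-g)\big)\le\mathcal C(\varphi)+\pi(\beta).\tag{3.1}
$$

*Extraction.* If the sets $\{\beta_j>0\}$ are disjoint in a torus, then

$$
\sum_j\pi\big((\beta_j-g)_+\big)\le\mathcal C\Big(\sum_j\beta_j\Big).\tag{3.2}
$$

To obtain (3.2), apply Lemma 3.1(b) on each $\{\beta_j>0\}$ in turn, with $\varphi_1\equiv g$.

We next compute the cost of long flat pieces. For a cube $Q$, restrict the problem $Z(0)$ to the vertices and edges over $Q$. Its expected value is superadditive in $Q$, and additive up to $O(|\partial Q|)$. The expected value per unit area therefore converges, as $Q$ grows, to its supremum $\sigma(b)$. The same limit holds along dilates of any polytope. We define $\sigma$ in this way for all half-widths $b\ge0$.

**Lemma 3.2.** *Let $\Phi$ be 1-periodic and piecewise affine, with $|\Phi'|\le1$. Put $J=\sqrt{1+\Phi'^2}$, and let $\Phi_N(v)=N\Phi(v_1/N)$ on the torus of side $N$. If $\sup_N\|\varphi_N-\Phi_N\|_\infty<\infty$, then*

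$$
\limsup_{N\to\infty}\frac{\mathcal C(\Phi_N)}{N^D}\le\kappa\int_0^1(J-1),\qquad
\liminf_{N\to\infty}\frac{\mathcal C(\varphi_N)}{N^D}\ge\sigma(b)\int_0^1(J-1).
$$

*Proof.* The function $\sigma$ is nonincreasing, and $\sigma(0)=\kappa$ by the choice of $c_d$. It is also convex. Indeed, take optimal sets for concentric slabs of half-widths $b_1$ and $b_2$. Their union and intersection are each confined to a slab of half-width $(b_1+b_2)/2$.

By rotation invariance, a tilted slab has value $J\sigma(b/J)$ per unit of horizontal area. Monotonicity and convexity give

$$
(J-1)\sigma(b)\le J\sigma(b/J)-\sigma(b)\le(J-1)\kappa.
$$

Cutting the torus into large cubes now proves the first claim.

For the second, average $\varphi_N$ with a smooth kernel of width $M$. This does not increase its cost. Away from the kinks of $\Phi_N$, the gradient of the average is within $O(1/M)$ of $\nabla\Phi_N$. On a cube of side $\sqrt M$, its slab therefore lies in a tilted slab of half-width $b+O(M^{-1/2})$. Use superadditivity, let $N\to\infty$ and then $M\to\infty$, and use the continuity of $\sigma$ on $(0,\infty)$. ∎

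The next lemmas transfer this information to finite scales.

**Lemma 3.3.** *For $g\le H\le w$, the pyramid $H(1-|v|_\infty/w)_+$ has price at most $C\kappa H^2w^{D-2}$.*

*Proof.* Put $p=H/w$, $H'=H+g$ and $w'=H'/p$. Let $N$ be a large multiple of $3w'$. By Lemma 3.2, the function $p\operatorname{dist}(v_1,N\mathbb Z)$ costs at most $C\kappa p^2N^D$. Hence some layer of height $H'$ in its top third costs at most $C\kappa pHN^{D-1}$.

The minimum of two suitable translates of this layer is the ridge $(H'-p|v_1|)_+$. The maximum of the translates of this ridge at spacing $3w'$ costs at most $C\kappa p^2N^D$. Do the same along each axis, and take the minimum of the $D$ resulting functions. This gives $(N/3w')^D$ disjoint pyramids of height $H'$, with total cost at most $C\kappa p^2N^D$. Now apply (3.2). ∎

**Lemma 3.4.** *Let $\psi\ge0$ be defined on a torus, and let $H>0$. Suppose that, for each $k\ge1$, finitely many bumps are supported in $\{\psi\ge(k-1)H\}$, and that their sets $\{\beta\ge H+2g\}$ cover $\{\psi=kH\}$. Then there is a function $\varphi$ with*

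$$
\psi-H\le\varphi\le\psi+\max_\beta\|\beta\|_\infty,\qquad \mathcal C(\varphi)\le\sum_\beta\pi(\beta).
$$

*Proof.* Start from $\varphi=0$. Suppose that $\varphi\ge(k-1)H$ on $\{\psi\ge(k-1)H\}$. Insert the bumps of level $k$, with $t=(k-1)H$. Now $\varphi\ge kH+g$ on $\{\psi=kH\}$. By Lemma 3.1(b), replacing $\varphi$ by its maximum with the constant $kH$ on $\{\psi>kH\}$ does not increase the cost. Continue by induction. ∎

We also need to cut a layer into small pieces. Fix $\delta\in(0,1)$, and let $0\le\Lambda\le H$ with $H\ge g$. Let $Q_j$ be disjoint embedded cubes with sides $s_j\ge C_\delta H$. Then there are bumps $\beta_j\le(\Lambda-g)_+$, supported in $Q_j$ and equal to $(\Lambda-g)_+$ on the concentric cube $(1-\delta)Q_j$, such that

$$
\sum_j\pi(\beta_j)\le\mathcal C(\Lambda)+C_\delta\kappa H^2\sum_js_j^{D-2}.\tag{3.3}
$$

To see this, start from the zero function. In each $Q_j$ insert $C_\delta$ pyramids of height $6H$ and radius $\delta s_j/4$, so that the resulting function $\chi$ is at least $H$ on each $(1-\delta)Q_j$. Then apply (3.2) to $\Lambda\wedge\chi$.

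Call a bump an *$(H,w,s)$-wall* if, in some orthonormal coordinates, it vanishes on $\{v_1\le-w\}$ and is at least $H+2g$ on $\{0\}\times[-s/2,s/2]^{D-1}$.

**Lemma 3.5.** *Let $p=H/w\le1/2$.*

*(a) Every $(H,w,s)$-wall has price at least $\sigma(b)\big(\sqrt{1+p^2}-1\big)ws^{D-1}$.*

*(b) For small $\delta>0$ there is $M_\delta$ with the following property. If $g\le\delta H$ and $s\ge M_\delta w$, some $(H,w,s)$-wall of height at most $3H$, supported within distance $Cs$ of the origin, has price at most $(1+C\delta)\frac\kappa2p^2ws^{D-1}$.*

*Proof.* Let $\Phi$ rise from zero with slope $p$ on $[0,\delta]$, stay constant on $[\delta,1/3]$, fall linearly to zero on $[1/3,2/3]$, and vanish on $[2/3,1]$.

(a) Apply Lemma 3.4 to $\Phi_N$, with $N$ chosen so that its maximum is not a multiple of $H$. On the rising part use $(1+o(1))\delta N^D/(ws^{D-1})$ translates of the given wall $\beta$. On the falling part use pyramids of height $2(H+2g)$ and radius $H/(3\delta p)$. By Lemma 3.3, their total price is $O(\delta^2)N^D$. Lemma 3.2 gives

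$$
\sigma(b)\big(\sqrt{1+p^2}-1\big)\delta\le\frac{\delta\,\pi(\beta)}{ws^{D-1}}+O(\delta^2).
$$

Divide by $\delta$ and let $\delta\to0$.

(b) Use the same profile with slope $(H+2g)/w$. By Lemma 3.2, for large $N$ some layer $\Lambda$ of height $H+3g$ costs at most $(1+C\delta)\frac\kappa2pHN^{D-1}$. Tile the hyperplane at the top of its rising part by cubes of side $s/(1-\delta)$ centered on that hyperplane, and apply (3.3). Each resulting bump is an $(H,w,s)$-wall. The error per cube is $C_\delta\kappa H^2s^{D-2}\le\delta\kappa p^2ws^{D-1}$ if $M_\delta$ is large. Choose the cheapest of these bumps. ∎

*Proof of Proposition 2.5.* First we check that

$$
\sigma(b)\ge(1-o(1))\kappa.\tag{3.4}
$$

Since $b\to0$, sets that follow the zero function converge to a half-space. By (A.2), their normalized cut $P$ over the unit cube is w.o.p. at least $1-o(1)$. By Lemma 2.2, their noise term is $o(\kappa)(P+1)$. Taking expectations and using superadditivity proves (3.4).

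(a) By approximation, we may assume that $\psi$ is nonnegative and affine on the simplices of a triangulation. Put $\Psi=a\psi(\cdot/L)$ and $H=\varepsilon a$. Here $\varepsilon$ is small, fixed, and chosen so that no flat piece lies at a level $kH$ with $k\ge1$. Note that $g/H\to0$.

On a simplex where $\Psi$ has slope $p>0$, put $w=H/p$ and $s=M_\delta w$. Tile each level set $\{\Psi=kH\}$ by $(D-1)$-dimensional cubes of side $s$. On each tile at distance at least $Cs$ from the boundary of the simplex, place a wall from Lemma 3.5(b). The boxes of thickness $w$ behind these tiles are disjoint. The total price is therefore at most $(1+C\delta)\frac\kappa2\int|\nabla\Psi|^2$.

The uncovered parts of the level sets lie within $O(\varepsilon L)$ of the boundaries of the simplices. Cover them by $O(\varepsilon^{1-D})$ pyramids of height $6H$ and radius $c\varepsilon L$. These have total price $O(\varepsilon)\kappa a^2L^{D-2}$. Apply Lemma 3.4, and let $n\to\infty$, $\varepsilon\to0$ and $\delta\to0$, in that order.

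(b) By Lemma 3.1(c) and lower semicontinuity of the Dirichlet energy, we may mollify and assume that $\varphi_n\to\varphi$ in $C^1$. Put $\Psi=a\varphi_n(\cdot/L)$. Fix $\delta$, and then a large $M$.

By Vitali's theorem, choose finitely many disjoint cubes in $\{\nabla\varphi\ne0\}$ that carry all but $\delta$ of the Dirichlet energy of $\varphi$. Take them small enough that each dilated cube $R$ has an axis $e$ and a slope $p>0$ with $|\nabla\Psi-pe|\le\delta p/(M\sqrt D)$ on $R$, for large $n$.

Put $H=\varepsilon a$. In each $R$, put $w=H/p$ and $s=Mw$, and divide $R$ into columns of width $s$ parallel to $e$. Along the axis of a column, $\Psi$ crosses the multiples of $H$ at spacings $(1+O(\delta))w$. Center a cube of side $s$ at each crossing, and keep those contained in $R$. For small $\varepsilon$, at least $(1-C\delta)|R|/(ws^{D-1})$ cubes are kept.

The cubes at a given level $kH$ are disjoint. Apply (3.3) to these cubes and to the layer of $\Psi$ between $(k-1)H$ and $kH$. On each cube, $\Psi$ is within $\delta H$ of the affine function with gradient $pe$ and central value $kH$. So for large $n$ each resulting bump is a $((1-2\delta)H,(1+\delta)w,(1-\delta)s)$-wall. By Lemma 3.5(a), (3.4) and $p\to0$, its price is at least $(1-C\delta)\frac\kappa2p^2ws^{D-1}$. The error per cube in (3.3) is $(C_\delta/M)\kappa p^2ws^{D-1}$.

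Summing over all layers gives

$$
\mathcal C(\Psi)\ge\Big(1-C\delta-\frac{C_\delta}M\Big)\frac\kappa2\sum_Rp^2|R|.
$$

Let $n\to\infty$, $M\to\infty$ and $\delta\to0$, in that order. ∎

## 4 Summary

On neighborhood graphs, multivariate TVD has a pointwise bias proportional to the mean curvature of the level sets of the signal. Its best local rate is $n^{-\min\{2/(d+5),\,1/d\}+o(1)}$. These statements hold for every minimizer, for both quantile and squared loss, and in the quantile case without moment assumptions. The key step is that submodularity makes the expected minimum cut a convex functional of the surface that the cut follows.

The theorem has limits. It determines exponents rather than constants or limit laws, and its lower bound concerns the maximum error over a ball. We do not claim that the graph term $S_2$ is sharp. The proof uses the rotation invariance of a uniform random design, so it does not cover the pixel grid.

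## References

Boucheron, S., O. Bousquet, G. Lugosi, and P. Massart (2005). Moment inequalities for functions of independent random variables. *Annals of Probability* 33.

Chambolle, A. and J. Darbon (2009). On total variation minimization and surface evolution using parametric maximum flows. *International Journal of Computer Vision* 84.

Chan, T. F. and S. Esedoḡlu (2005). Aspects of total variation regularized $L^1$ function approximation. *SIAM Journal on Applied Mathematics* 65.

Chatterjee, S. (2026). Minmax trend filtering: Generalizations of total variation denoising via a local minmax/maxmin formula. *Annals of Statistics*. arXiv:2410.03041.

Chatterjee, S. and D. Ghoshal (2026). Pointwise minmax representations for total variation denoising on graphs. arXiv:2611.25287.

Cheng, X., F. Otto, and M. Palmieri (2026). Asymptotics of a planar isoperimetric problem with a white-noise volume term. arXiv:2609.08726.

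Dembin, B., D. Elboim, D. Hadas, and R. Peled (2024). Minimal surfaces in random environment. arXiv:2401.06768.

Dembin, B., D. Elboim, and R. Peled (2025). Minimal surfaces in strongly correlated random environments. arXiv:2504.10379.

García Trillos, N., R. Murray, and M. Thorpe (2022). From graph cuts to isoperimetric inequalities: Convergence rates of Cheeger cuts on data clouds. *Archive for Rational Mechanics and Analysis* 244.

García Trillos, N. and D. Slepčev (2016). Continuum limit of total variation on point clouds. *Archive for Rational Mechanics and Analysis* 220.

Ghoshal, D. and S. Chatterjee (2026). An exact pointwise characterization for total variation denoising in quantile regression. arXiv:2605.01237.

Giusti, E. (1984). *Minimal Surfaces and Functions of Bounded Variation*. Birkhäuser.

Grinstein, G. and S.-K. Ma (1982). Roughening and lower critical dimension in the random-field Ising model. *Physical Review Letters* 49.

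Hütter, J.-C. and P. Rigollet (2016). Optimal rates for total variation denoising. *Conference on Learning Theory*.

Madrid Padilla, O. H., J. Sharpnack, Y. Chen, and D. M. Witten (2020). Adaptive nonparametric regression with the $K$-nearest neighbour fused lasso. *Biometrika* 107.

Murota, K. (2003). *Discrete Convex Analysis*. SIAM.

Rudin, L. I., S. Osher, and E. Fatemi (1992). Nonlinear total variation based noise removal algorithms. *Physica D* 60.

Simon, L. (1997). Schauder estimates by scaling. *Calculus of Variations and Partial Differential Equations* 5.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Annals of Statistics* 10.

Ye, S. S. and O. H. Madrid Padilla (2021). Non-parametric quantile regression via the K-NN fused lasso. *Journal of Machine Learning Research* 22.

Zhang, T. (2026). Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising. arXiv:2611.40270.

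## Appendix A: Auxiliary Lemmas for Theorem 1.2

Since $nr^d/\log n\to\infty$, for each fixed $\delta>0$, w.o.p. every cell of a grid of side $\delta r$ contains $1+o(1)$ times its expected number of vertices. We work on these events.

Take dyadic cells of side comparable to $r$, small enough that two touching cells form a clique. For a vertex set $V$, let $u_V$ be the function equal on each cell to the fraction of its vertices that lie in $V$. Counting cut edges within cells and between adjacent cells gives

$$
\operatorname{TV}(u_V)+\frac1r\int u_V(1-u_V)\le CP(V).\tag{A.1}
$$

This inequality also holds locally.

*Proof of Lemma 2.2.* If cells with $u_V\le1/2$ carry at least half of $\int u_V$, the second term of (A.1) gives $P(V)\ge c|V|_n/r$. Otherwise the first term and Sobolev's inequality give $P(V)\ge c|V|_n^{1-1/d}$.

For the noise bound, put $\zeta_i=0$ outside $O$. Let $\bar\zeta$ equal $(n|Q|)^{-1}\sum_Q\zeta_i$ on each cell $Q$. Then

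$$
\Big|\frac1n\sum_V\zeta_i-\int u_V\bar\zeta\Big|\le C\max_i|\zeta_i|\int u_V(1-u_V)\prec rP(V).
$$

Let $E_k$ denote averaging over dyadic cubes of side $2^{-k}$. Poincaré's inequality gives $\|E_{k+1}u_V-E_ku_V\|_1\le C2^{-k}\operatorname{TV}(u_V)$, and also $\|E_0u_V\|_1\le C\operatorname{TV}(u_V)$. Rosenthal's inequality gives $\|E_k\bar\zeta\|_\infty\prec(n2^{-kd})^{-1/2}$. Since $d\ge2$, we have $2^{-k}(n2^{-kd})^{-1/2}\le Cr$ whenever $2^{-k}\ge cr$. Summing over the $O(\log n)$ scales proves the claim. ∎

The same proof applies to the Poisson process of Section 2.3, on a cube or torus times an interval of comparable length.

*Proof of Lemma 2.3.* For $V\subset B(x,R)\setminus U$, let $e(V)$ be the number of edges between $V$ and $U^c\setminus V$, normalized like $P$. Then $P(U\cup V)-P(U)=2e(V)-P(V)$. Minimality gives

$$
\tfrac12\kappa P(V)+F|V|_n\le2\kappa e(V).
$$

Put $M(s)=|B(x,s)\setminus U|_n$. The choice $V=\{x\}$ shows that at least a quarter of the neighbors of $x$ lie outside $U$. Hence $M(r)\ge cr^d$. The choice $V=B(x,s)\setminus U$, with Lemma 2.2, gives

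$$
c\kappa M(s)^{1-1/d}+FM(s)\le C\kappa\,\frac{M(s+r)-M(s)}r\qquad(r\le s\le R).
$$

Iterating with the first term gives $M(s)\ge cs^d$. Summing the second term over the multiples $s$ of $r$ in $[R/2,R]$ gives $FR^{d+1}\le C\kappa R^d$. ∎

*Proof of Lemma 2.4.* This is a local form of the convergence theorem of García Trillos and Slepčev (2016), and we include the argument. Rescale so that $L=1$. Let $P(U;Q)$ count the cut edges with both endpoints in $Q$.

Comparing $U$ with $U\cup Q$ bounds $P(U;Q)$ on each ball $Q\Subset\mathcal O$. By (A.1), a subsequence of $u_U$ converges in $L^1_{\rm loc}$ to an indicator $\mathbf 1_E$. We claim that

$$
\liminf P(U;Q)\ge\operatorname{Per}(E;Q),\tag{A.2}
$$

and that this holds for any convergent sequence of vertex sets.

Define the fractions $u$ using cells of side $\delta r$. They have the same limit. Since $u(1-u')+u'(1-u)\ge|u-u'|$, for $Q'\Subset Q$ we have

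$$
P(U;Q)\ge\frac{1-o(1)}{2c_dr^{d+1}}\int_{Q'}\int_{|h|\le(1-C\delta)r}|u(x+h)-u(x)|\,dh\,dx.
$$

By Jensen's inequality we may mollify $u$ with a fixed kernel, at the cost of shrinking $Q'$. A Taylor expansion then gives $(1-C\delta)^{d+1}$ times the total variation of the mollified $\mathbf 1_E$. Removing the mollifier and letting $\delta\to0$ and $Q'\uparrow Q$ proves (A.2). Conversely, counting by cells shows that a smooth set $E''$ satisfies $\limsup P(E'';Q')\le\operatorname{Per}(E'';Q)$.

Now let $E'\triangle E\Subset Q'\Subset Q$, where the balls are concentric. Choose a smooth $E''$ that approximates $E'$ in measure and in perimeter on $Q$. Replace $U$ by $E''$ inside a ball between $Q'$ and $Q$. Averaging over its radius, we can choose this ball so that the newly cut edges across its boundary contribute at most $C_{Q,Q'}|(U\triangle E'')\cap(Q\setminus Q')|_n$. This is arbitrarily small in the limit.

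The added and removed sets have bounded $P$, so the hypothesis on $\nu$ applies to them. Minimality of $U$ and (A.2) give

$$
\operatorname{Per}(E;Q')-\int_{E\cap Q}G\le\operatorname{Per}(E';Q)-\int_{E'\cap Q}G.
$$

Let $Q'\uparrow Q$ to obtain local minimality.

Finally, Lemmas 2.2 and 2.3 apply with $F=0$ on all sufficiently small fixed balls. They show that every limit of endpoints of cut edges lies in $\partial E$. Conversely, a ball containing no such endpoints has a constant label, by connectivity. ∎

*Proof of Lemma 2.6.* We use Theorems 2 and 4 of Boucheron, Bousquet, Lugosi and Massart (2005), in the following form. Let $Z$ be a function of independent variables, and let $Z_j$ be obtained by resampling the $j$th of them. Then, for $q\ge2$,

$$
\|Z-\mathbb EZ\|_q\le C_q\Big\|\Big(\sum_j(Z_j-Z)_+^2\Big)^{1/2}\Big\|_q.
$$

Partition the region $|z|\le Ca$ into $O(naL^D)$ small cells, each of volume comparable to $1/n$ and diameter at most $r$. Let $V$ attain $Z(\varphi)$.

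If the $j$th small cell is within $4r$ of a boundary of the slab, put $k_j=Cnr^d$. Otherwise, let $k_j$ be the number of vertices within $2r$ of the cell that carry the minority label there. After resampling the cell, give its new vertices any permitted labels in the first case, and the majority label in the second. This shows that

$$
(Z_j-Z)_+\prec(\lambda k_j+1)/n.
$$

Since $k_j\le Cnr^d$, the sum of squares is $\prec(1+\kappa/r)^2aL^D/n$.

For the second bound, note that the clique counting behind (A.1) shows that $k_jnr^d$ is at most a constant times the number of cut edges within $Cr$ of the cell, unless the cell is near a boundary of the slab. Each edge is counted by $O(nr^d)$ cells, and $O(nrL^D)$ cells are near those boundaries. Thus

$$
\sum_jk_j\le Cn^2r^{d+1}\big(P(V)+L^D\big).
$$

If $\kappa\ge rn^\eta$, comparison with $\{z>\varphi\}$ and Lemma 2.2 give $P(V)\le CL^D$. Therefore

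$$
\sum_j(Z_j-Z)_+^2\prec\frac{aL^D}n+\frac{\lambda^2}{n^2}\cdot nr^d\cdot n^2r^{d+1}L^D\le\frac{aL^D}n+C\frac{\kappa^2L^D}{nr}.
$$

After division by $1+\kappa$, all these variables have polynomially bounded moments, so the exceptional events contribute negligibly. The moment inequality and Markov's inequality complete the proof. ∎
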